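\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2cm, bottom=2.8cm, left=3cm, right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Stability in the $d_p$ Distance]{Stability of Scalar Curvature Rigidity in the $d_p$ Distance Under Isoperimetric Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee-Naber-Neumayer introduced the distances $d_p$ and showed that they are stable under lower scalar curvature bounds when the entropy, or the isoperimetric constant, is almost Euclidean. Whether the positive mass theorem is stable in this sense has remained open. We prove that in dimension three an arbitrary bound on the Sobolev constant is enough. Under such a bound, and in the absence of nonseparating spheres, asymptotically flat manifolds of nonnegative scalar curvature and small mass are $d_p$-close to $\R^3$, and tori of almost nonnegative scalar curvature are $d_p$-close to flat tori, for every $3<p<\infty$. No assumption is made on the Ricci curvature. We also show that in each dimension $n\geq4$ both statements are false for every $p>n$.
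\end{abstract}

\maketitle

\section{Introduction}

The two basic rigidity theorems for scalar curvature are the positive mass theorem of Schoen-Yau \cite{SYmass} and Witten \cite{Witten}, and the theorem of Schoen-Yau \cite{SYtorus} and Gromov-Lawson \cite{GL} that a torus of nonnegative scalar curvature is flat. Their stability has been studied at length, see Gromov \cite{Gromov} and the surveys of Sormani \cite{Sormani21,Sormani26}. The main difficulty is that scalar curvature does not control the Riemannian distance. Examples of Lee-Naber-Neumayer \cite{LNN} in dimensions $n\ge4$, and the drawstrings of Kazaras-Xu \cite{KX} in dimension $3$, shrink a curve to a point at an arbitrarily small cost in scalar curvature.

There have been three responses to this. One is to assume more about the curvature. Kazaras-Khuri-Lee \cite{KKL} and Bryden-Xie \cite{BX} use lower Ricci bounds, Allen-Bryden-Kazaras \cite{ABK} use isoperimetric bounds together with an $L^3$ bound on the Ricci tensor, and Dong-Song \cite{DS2} use an $L^2$ curvature bound. A second is to delete a small part of the manifold and measure lengths in what is left. This was done by Dong-Song \cite{DS} for the positive mass theorem and by Bryden-Chen \cite{BC} for a class of $3$-tori. The third, due to Lee-Naber-Neumayer \cite{LNN}, is to keep the whole manifold and change the distance. For $n<p<\infty$ they set
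\begin{equation}\label{e:dp}
 d_p(x,y)=\sup\Big\{|f(x)-f(y)|\;:\;\int_M|\nabla f|^p\,dV_g\leq1\Big\},
\end{equation}
and they prove $d_p$ stability of torus rigidity provided that Perelman's entropy is within a small constant $\delta(n,p)$ of its Euclidean value. Their proof uses Ricci flow, and the smallness is what makes the flow regular. For the positive mass theorem, $d_p$ stability is recorded as unknown in \cite[Remark 4.10]{Sormani26}.

In this paper we establish $d_p$ stability for both theorems in dimension three, with no smallness condition on the Sobolev constant. The curvature enters only through two inequalities for harmonic functions. The first is the mass formula of Bray-Kazaras-Khuri-Stern, which we state in the form used in \cite{KKL,ABK}.

\begin{thm}[\cite{BKKS}]\label{t:BKKS}
Let $(M^3,g)$ be complete, oriented and asymptotically flat, without boundary and without nonseparating embedded $2$-spheres. Let $m$ be its ADM mass. If $u$ is a harmonic function asymptotic to one of the coordinate functions of the end, then
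\begin{equation}\label{e:BKKS}
 \int_M\Big(\frac{|\nabla^2u|^2}{|\nabla u|}+R_g|\nabla u|\Big)dV_g\leq16\pi m.
\end{equation}
\end{thm}

We apply it to the following class of manifolds.

\begin{defn}
For $S>0$, let $\mathcal M(S)$ be the class of complete connected oriented $3$-manifolds $(M,g)$ without boundary such that
\begin{enumerate}
\item $M$ has one end, which is asymptotically flat, and $R_g\geq0$,
\item every embedded $2$-sphere separates $M$,
\item $\|f\|_{L^6}\leq S\|\nabla f\|_{L^2}$ for all $f\in C_c^\infty(M)$.
\end{enumerate}
\end{defn}

Condition (3) follows from an isoperimetric inequality with any positive constant, see Section \ref{s:background}. No uniformity is required of the asymptotic charts. We write $U=(u^1,u^2,u^3):M\to\R^3$ for the harmonic map asymptotic to the chart at infinity. On $\R^3$, symmetry and scaling give $d_p(x,y)=c_p|x-y|^{1-3/p}$ for a constant $c_p>0$. Our first result compares the two distances at every pair of points.

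\begin{thm}\label{t:mass}
Let $S,\varepsilon>0$ and $p\in(3,\infty)$, and put $\gamma=1-\frac3p$. There is a constant $C=C(S,p,\varepsilon)$ such that every $(M,g)\in\mathcal M(S)$ of mass $m$ satisfies
\begin{equation}\label{e:mass}
 \Big|\,d_p(x,y)-c_p|U(x)-U(y)|^\gamma\Big|\leq\varepsilon|U(x)-U(y)|^\gamma+Cm^\gamma
 \qquad\text{for all }x,y\in M.
\end{equation}
Moreover, if $(M_i,g_i)\in\mathcal M(S)$ have masses tending to zero, then $(M_i,g_i,x_i)$ converges to $\R^3$ in the pointed $d_p$ sense, for every $p\in(3,\infty)$ and every choice of base points $x_i$.
\end{thm}

For tori, the role of \eqref{e:BKKS} is played by an inequality of Stern.

\begin{thm}[Theorem 1.1 of \cite{Stern}]\label{t:Stern}
Let $(M^3,g)$ be closed and oriented, and let $u:M\to\R/\Z$ be a nonconstant harmonic map. Then
\begin{equation}\label{e:Stern}
 \int_M\Big(\frac{|\nabla du|^2}{|du|}+R_g|du|\Big)dV_g\leq4\pi\int_{\R/\Z}\chi\big(u^{-1}(t)\big)\,dt.
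\end{equation}
\end{thm}

\begin{defn}
For $S>0$, let $\mathcal N(S)$ be the class of closed connected oriented $3$-manifolds $(M,g)$ of unit volume such that
\begin{enumerate}
\item $M$ admits a map of degree one to the torus $\mathbb T^3$,
\item every embedded $2$-sphere separates $M$,
\item $\|f-\bar f\|_{L^6}\leq S\|\nabla f\|_{L^2}$ for all $f\in C^\infty(M)$, where $\bar f$ is the mean of $f$.
\end{enumerate}
\end{defn}

The first two conditions hold when $M$ is diffeomorphic to $\mathbb T^3$. Below, $R_g^-=\max(-R_g,0)$. Its $L^{3/2}$ norm and the constant $S$ are scale invariant, so unit volume is only a normalization.

\begin{thm}\label{t:torus}
Let $S,\varepsilon>0$ and $p\in(3,\infty)$. There is a $\delta=\delta(S,p,\varepsilon)>0$ with the following property. If $(M,g)\in\mathcal N(S)$ and $\|R_g^-\|_{L^{3/2}}\leq\delta$, then there are a flat torus $(\mathbb T^3,h)$ of unit volume and a harmonic map $U:M\to\mathbb T^3$ of degree one such that
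\begin{equation}
 \big|d_{p,g}(x,y)-d_{p,h}(U(x),U(y))\big|\leq\varepsilon\qquad\text{for all }x,y\in M,
\end{equation}
and $U_*\Vol_g$ is within $\varepsilon$ of $\Vol_h$ in total variation.
\end{thm}

The proof also gives a sequential statement, in which the limit does not depend on $p$.

\begin{cor}\label{c:torus}
If $(M_i,g_i)\in\mathcal N(S)$ and $\|R^-_{g_i}\|_{L^{3/2}}\to0$, then a subsequence converges to a flat torus in the $d_p$ sense for every $p\in(3,\infty)$.
\end{cor}

\begin{rmrk}
The Sobolev inequality cannot simply be dropped. The tip of a long thin gravity well, as in \cite{LS}, is very far from the rest of the manifold in the $d_p$ distance, as one sees by testing \eqref{e:dp} with the depth function. The constants $C$ and $\delta$ above come from compactness arguments and are not explicit.
\end{rmrk}

Our last result shows that these theorems are special to dimension three. In higher dimensions, the almost Euclidean hypothesis of \cite{LNN} cannot be replaced by a uniform isoperimetric bound for any value of $p$.

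\begin{thm}\label{t:counter}
For each $n\geq4$ there are $\Lambda>0$ and sequences of smooth metrics, all satisfying the isoperimetric inequality \eqref{e:iso} with constant $\Lambda$, as follows.
\begin{enumerate}
\item Metrics $g_i$ of unit volume on $\mathbb T^n$ with $\sup R^-_{g_i}\to0$, such that for every $p\in(n,\infty)$ no subsequence converges to a flat torus in the $d_p$ sense.
\item Asymptotically flat metrics $g_i$ on $\R^n$ with $R_{g_i}\geq0$ and masses tending to zero, and base points, such that for every $p\in(n,\infty)$ no subsequence converges to $\R^n$ in the pointed $d_p$ sense.
\end{enumerate}
\end{thm}

Let us describe the proof of the positive results. As in \cite{ABK}, the Sobolev inequality applied to $\sqrt{|du|}$ turns \eqref{e:BKKS} or \eqref{e:Stern} into an $L^3$ bound for $du$. As in \cite{DS,BC}, the harmonic map $U$ is then nearly an isometry outside a small set. This is not enough to control $d_p$, which needs test functions with gradient in $L^p$ for $p>3$ and which sees sets of arbitrarily small volume. The new step is to obtain higher integrability after discarding a small set of \emph{values} of $u$. We run a De Giorgi iteration on $\sqrt{|du|}$ in thinner and thinner slabs between level sets of $u$. It closes because the sixth power of $\sqrt{|du|}$ and the error made by cutting off in $u$ are both $|du|^3$. Flattening $u$ across the discarded values then gives a function which is uniformly close to $u$ and has controlled $p$-energy. The use of a maximal function to choose what is discarded is borrowed from Lipschitz truncation \cite{AF}, although here it is applied on the range of $u$ rather than on $M$.

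The paper is arranged as follows. Section \ref{s:background} fixes definitions, and Section \ref{s:sobolev} derives the form of Morrey's inequality that we need. Section \ref{s:levels} contains the higher integrability estimate. In Section \ref{s:convergence} we use it to prove a general criterion for $d_p$ convergence. The criterion is verified for asymptotically flat manifolds in Section \ref{s:mass} and for tori in Section \ref{s:torus}. Section \ref{s:counter} proves Theorem \ref{t:counter}.

\section{Background}\label{s:background}

We begin with the distance \eqref{e:dp}. The supremum may be taken over smooth functions, locally Lipschitz functions, or $W^{1,p}_{loc}$, with the same result. On $\R^3$ it may also be taken over $C_c^\infty$, since for $p>3$ every gradient in $L^p$ is an $L^p$ limit of gradients of compactly supported functions. Multiplying lengths by $\lambda$ multiplies $d_p$ by $\lambda^{1-n/p}$.

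\begin{defn}[\cite{LNN}]
A sequence $(M_i,g_i)$ converges to $(X,h)$ in the $d_p$ sense if the metric measure spaces $(M_i,d_{p,g_i},\Vol_{g_i})$ converge to $(X,d_{p,h},\Vol_h)$ in the measured Gromov-Hausdorff topology. For noncompact manifolds we use the pointed measured Gromov-Hausdorff topology.
\end{defn}

The isoperimetric inequality with constant $\Lambda$ on an $n$-manifold is
\begin{equation}\label{e:iso}
 \Area(\partial\Omega)\geq\Lambda\min\{\Vol(\Omega),\Vol(M\setminus\Omega)\}^{\frac{n-1}n}
\end{equation}
for all precompact smooth domains $\Omega$. Up to the value of the constant, it is equivalent to
\begin{equation}\label{e:L1}
 \|f-a\|_{L^{n/(n-1)}}\leq C\|\nabla f\|_{L^1}\qquad\text{for all }f\in C_c^\infty(M),
\end{equation}
where $a$ is a suitable constant if $M$ is closed and $a=0$ if $M$ has infinite volume. It implies the corresponding $L^2$ Sobolev inequality, which for $n=3$ is condition (3) in the definitions of $\mathcal M(S)$ and $\mathcal N(S)$, with $S=S(\Lambda)$. See \cite[Chapter 9]{Li}.

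An end of a $3$-manifold is asymptotically flat if it has coordinates $x$ on the exterior of a ball in which $\partial^k(g_{ab}-\delta_{ab})=O(|x|^{-\tau-k})$ for $k\leq2$ and some $\tau>\frac12$, and $R_g$ is integrable. There are then harmonic functions $u^a$ with $u^a-x^a=o(|x|)$ and $|du^a-dx^a|\to0$ at infinity \cite{BKKS}. We orient $M$ by the chart, so that $U=(u^1,u^2,u^3)$ is proper and has degree one.

We will use the degree formula. If $U:M\to X$ is a smooth proper map of degree one with Jacobian $J$, and $\zeta$ is a bounded Borel function with compact support, then
\begin{equation}\label{e:degree}
 \int_M(\zeta\circ U)\,J\,dV_g=\int_X\zeta\,dV_h.
\end{equation}

\begin{ntn}
A triple $\theta=(\theta^1,\theta^2,\theta^3)$ of $1$-forms on an oriented $3$-manifold is a matrix in any oriented orthonormal frame. We write $|\theta|$ for its Hilbert-Schmidt norm and $N(\theta)=\dist(\theta,SO(3))$. This does not depend on the frame, and $|\nabla N(\theta)|\leq|\nabla\theta|$. For a map $U$ to a flat $3$-manifold, $N(dU)$ is computed in an oriented orthonormal frame of the target. Quotients such as $|\nabla\omega|^2/|\omega|$ are set equal to zero where $\omega=0$. Since $\nabla\omega=0$ almost everywhere on that set, we have
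\begin{equation}\label{e:triple}
 \frac{|\nabla\theta|^2}{|\theta|}\leq\sum_a\frac{|\nabla\theta^a|^2}{|\theta^a|}\qquad\text{almost everywhere}.
\end{equation}
\end{ntn}

\section{Sobolev and Morrey Inequalities}\label{s:sobolev}

The following condition lets us treat the closed and the asymptotically flat cases together.

\begin{defn}
A $3$-manifold has Sobolev constant at most $A$ on small sets if
\begin{equation}\label{e:small}
 \|f\|_{L^6}^2\leq A\|\nabla f\|_{L^2}^2
\end{equation}
for every compactly supported Lipschitz function $f$ with $\Vol\{f\neq0\}\leq\frac12$.
\end{defn}

\begin{lem}\label{l:small}
Members of $\mathcal M(S)$ and of $\mathcal N(S)$ satisfy \eqref{e:small} with $A=9S^2$.
\end{lem}

\begin{proof}
This is clear for $\mathcal M(S)$. For $\mathcal N(S)$, H\"older's inequality gives $|\bar f|\leq2^{-5/6}\|f\|_{L^6}$. Hence $(1-2^{-5/6})\|f\|_{L^6}\leq S\|\nabla f\|_{L^2}$, and $1-2^{-5/6}>\frac13$.
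\end{proof}

We have no control on metric balls, so we use a version of Morrey's inequality which involves only volumes. The argument is Stampacchia's \cite{Stampacchia}.

\begin{lem}\label{l:morrey}
Suppose that \eqref{e:small} holds, and let $p>3$. If $w\geq0$ is Lipschitz with compact support and $a=\Vol\{w>0\}\leq\frac12$, then
\begin{equation}
 \sup w\leq C(A,p)\,a^{\frac13-\frac1p}\|\nabla w\|_{L^p}.
\end{equation}
\end{lem}

\begin{proof}
Let $a(k)=\Vol\{w>k\}$. For $l>k\geq0$, apply \eqref{e:small} and H\"older's inequality to $(w-k)_+$ to get
\[
 (l-k)\,a(l)^{1/6}\leq\sqrt A\,\|\nabla w\|_{L^p}\,a(k)^{\frac12-\frac1p}.
\]
Set $k_0=0$ and $k_{j+1}=k_j+2^{1/6}\sqrt A\,\|\nabla w\|_{L^p}(2^{-j}a)^{\frac13-\frac1p}$. By induction $a(k_j)\leq2^{-j}a$. Thus $w\leq\lim k_j$, and this limit is the sum of a geometric series.
\end{proof}

\section{Integral Estimates on Good Level Sets}\label{s:levels}

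In this section $Y$ denotes either $\R$ or $\R/\Z$, and $I(t,s)\subset Y$ is the open interval with center $t$ and radius $s\leq\frac14$. The next proposition is the main estimate of the paper. The function in it need not be harmonic.

\begin{prop}\label{p:levels}
For each $A$ there is an $\eta_0=\eta_0(A)>0$ with the following property. Let $(M^3,g)$ satisfy \eqref{e:small}, let $u:M\to Y$ be smooth, and let $\lambda\geq1$. Suppose that $\Omega=\{|du|>\lambda\}$ is precompact and that
\begin{equation}\label{e:hyp}
 \int_\Omega\Big(|du|^3+\frac{|\nabla|du||^2}{|du|}\Big)dV_g\leq\eta^2
\end{equation}
for some $0<\eta\leq\eta_0$. Then there is a closed set $G\subset Y$ with $|Y\setminus G|\leq10\eta$ such that
\begin{equation}\label{e:Lq}
 \int_{\Omega\cap u^{-1}(G)}|du|^q\,dV_g\leq2(2\lambda)^{q-3}\eta^2
 \qquad\text{for all }3\leq q\leq2+\log_2\frac1\eta.
\end{equation}
\end{prop}

\begin{proof}
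Define a measure $e$ on $Y$, of total mass at most $\eta^2$, by
\[
 e(I)=\int_{\Omega\cap u^{-1}(I)}\frac{|\nabla|du||^2}{|du|}\,dV_g,
\]
and let
\[
 G=\big\{t\in Y\;:\;e(I(t,s))\leq\eta s\text{ for all }0<s\leq\tfrac14\big\}.
\]
This set is closed, and Vitali's covering lemma gives $|Y\setminus G|\leq10\,e(Y)/\eta\leq10\eta$. For $j\geq0$ put
\[
 \Omega_j=\{|du|>2^j\lambda\},\qquad E_j(t,s)=\int_{\Omega_j\cap u^{-1}(I(t,s))}|du|^3\,dV_g.
\]

\emph{Step 1: the Sobolev inequality in a slab.} Let $\chi:Y\to[0,1]$ be Lipschitz, equal to $1$ on $I(t,s/2)$ and to $0$ outside $I(t,s)$, with $|\chi'|\leq2/s$. Consider
\[
 f=\chi(u)\Big(\sqrt{|du|}-\sqrt{2^j\lambda}\Big)_+.
\]
This function is Lipschitz and vanishes outside $\Omega$. By \eqref{e:hyp}, $\Vol(\Omega)\leq\eta^2\leq\frac12$, so \eqref{e:small} applies. On $\Omega_{j+1}\cap u^{-1}(I(t,s/2))$ we have $f\geq\frac14\sqrt{|du|}$. Also
\[
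 \int_M|\nabla f|^2dV_g\leq\tfrac12\,e(I(t,s))+8s^{-2}E_j(t,s).
\]
With $C_1=4^6(8A)^3$, it follows that
\begin{equation}\label{e:slab}
 E_{j+1}(t,s/2)\leq C_1\Big(e(I(t,s))+s^{-2}E_j(t,s)\Big)^3.
\end{equation}
We choose $\eta_0$ so small that $\eta\leq\frac1{64}$, $8C_1\eta^{1/2}\leq1$ and $72C_1\eta\leq1$.

\emph{Step 2: iteration at a good value.} Let $s_j=\frac14\eta^{j/2}$. We claim that
\begin{equation}\label{e:induct}
 E_j(t,s_j)\leq\eta s_j^3\qquad\text{for all }t\in G\text{ and }j\geq0.
\end{equation}
For $j=0$ this holds because $\eta^2\leq\eta/64$. If it holds for $j$, then the expression in parentheses in \eqref{e:slab}, with $s=s_j$, is at most $2\eta s_j$. Therefore
\begin{equation}\label{e:linear}
 E_{j+1}(t,s_j/2)\leq4C_1\eta^2\Big(s_j^2\,e(I(t,s_j))+E_j(t,s_j)\Big)\leq8C_1\eta^3s_j^3.
\end{equation}
The right side equals $8C_1\eta^{3/2}s_{j+1}^3\leq\eta s_{j+1}^3$. Since $s_{j+1}\leq s_j/4$, this proves \eqref{e:induct} for $j+1$. In particular \eqref{e:linear} holds for all $t\in G$ and all $j$.

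\emph{Step 3: summation over the good values.} Let $G_j$ be the open $s_j$-neighborhood of $G$, and put
\[
 T_j=\int_{\Omega_j\cap u^{-1}(G_j)}|du|^3\,dV_g.
\]
Choose a maximal $(s_j/4)$-separated subset $\{t_k\}$ of $G$. The intervals $I(t_k,s_j/2)$ cover $G_{j+1}$. The intervals $I(t_k,s_j)$ lie in $G_j$, and no point belongs to more than nine of them. Summing the first inequality in \eqref{e:linear} over $k$ gives
\[
 T_{j+1}\leq36C_1\eta^2\big(\eta^{j+2}+T_j\big).
\]
Since $T_0\leq\eta^2$ and $72C_1\eta\leq1$, induction yields $T_j\leq\eta^{j+2}$. Finally, $|du|\leq2^{j+1}\lambda$ on $\Omega_j\setminus\Omega_{j+1}$, so
\[
 \int_{\Omega\cap u^{-1}(G)}|du|^q\,dV_g\leq(2\lambda)^{q-3}\eta^2\sum_{j\geq0}\big(2^{q-3}\eta\big)^j.
\]
In the stated range of $q$ we have $2^{q-3}\eta\leq\frac12$, and \eqref{e:Lq} follows.
\end{proof}

\section{Convergence of the $d_p$ Distances}\label{s:convergence}

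Throughout this section $X=Y^3$ is $\R^3$ or $\R^3/\Z^3$, with a fixed metric $h$ having constant coefficients.

\begin{defn}\label{d:admissible}
Let $(M_i,g_i)$ be complete connected oriented $3$-manifolds without boundary. A sequence of smooth proper maps $U_i=(u_i^1,u_i^2,u_i^3):M_i\to X$ of degree one is admissible if
\begin{enumerate}
\item all $(M_i,g_i)$ satisfy \eqref{e:small} with the same constant $A$,
\item $\displaystyle\int_{M_i}\frac{|\nabla du_i^a|^2}{|du_i^a|}\,dV_{g_i}\to0$ for $a=1,2,3$,
\item there are compact sets $B_i\subset M_i$ such that
\begin{equation}\label{e:bad}
 \sup_{M_i\setminus B_i}N(dU_i)\to0\qquad\text{and}\qquad\int_{B_i}\big(1+|dU_i|^3\big)dV_{g_i}\to0.
\end{equation}
\end{enumerate}
\end{defn}

\begin{thm}\label{t:criterion}
Let $U_i$ be admissible and let $K\subset X$ be compact. Then $(U_i)_*\Vol_{g_i}\to\Vol_h$ in total variation on $K$, and for every $p\in(3,\infty)$,
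\begin{equation}\label{e:criterion}
 \sup_{x,y\in U_i^{-1}(K)}\big|d_{p,g_i}(x,y)-d_{p,h}(U_i(x),U_i(y))\big|\to0.
\end{equation}
\end{thm}

The proof takes three lemmas. In them we fix an admissible sequence and a value $p\in(3,\infty)$, and we discard finitely many terms whenever convenient.

\subsection{The Good Region}
We first arrange that $U_i$ is injective away from $B_i$.

\begin{lem}\label{l:good}
The sets $B_i$ may be chosen so that $B_i=U_i^{-1}(Z_i)$, where $Z_i\subset X$ is compact, $\Vol_h(Z_i)\to0$, and $U_i:M_i\setminus B_i\to X\setminus Z_i$ is a diffeomorphism.
\end{lem}

\begin{proof}
Let $J_i$ be the Jacobian of $U_i$, and let $Z_i=U_i(B_i)$. By the area formula, $\Vol_h(Z_i)\leq\int_{B_i}|J_i|\to0$. Outside $B_i$ we have $J_i\geq\frac12$. Hence every point of $X\setminus Z_i$ is a regular value whose preimages all count positively, and so it has exactly one preimage. By \eqref{e:degree},
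\[
 \tfrac12\Vol\big(U_i^{-1}(Z_i)\setminus B_i\big)\leq\int_{U_i^{-1}(Z_i)\setminus B_i}J_i=\Vol_h(Z_i)-\int_{B_i}J_i\to0.
\]
Since $|dU_i|$ is bounded outside $B_i$, the compact sets $U_i^{-1}(Z_i)$ still satisfy \eqref{e:bad}.
\end{proof}

From now on $B_i$ is chosen in this way. Changing variables by $U_i$ on $M_i\setminus B_i$ alters volumes and lengths of covectors by factors which tend uniformly to $1$. Together with $\Vol(B_i)\to0$, this already proves the statement about measures in Theorem \ref{t:criterion}.

\subsection{Test Functions}
Next we transplant functions from $X$ to $M_i$ without increasing their energy in the limit.

\begin{lem}\label{l:test}
There are locally Lipschitz maps $V_i:M_i\to X$ with $\sup_{M_i}\dist_h(V_i,U_i)\to0$ such that, for every $F\in C_c^\infty(X)$,
\begin{equation}\label{e:test}
 \int_{M_i}|\nabla(F\circ V_i)|^p\,dV_{g_i}\to\int_X|\nabla F|^p\,dV_h.
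\end{equation}
\end{lem}

\begin{proof}
Choose $\lambda\geq1$, depending only on $h$, so that $|du_i^a|\leq\lambda$ outside $B_i$. By conditions (2) and (3) of Definition \ref{d:admissible}, each $u_i^a$ satisfies \eqref{e:hyp} with some $\eta_i\to0$. Let $G_i^a\subset Y$ be the sets given by Proposition \ref{p:levels}. Define Lipschitz maps $\varphi_i^a:Y\to Y$ by $\varphi_i^a(0)=0$ and
\[
 (\varphi_i^a)'=\mathbf 1_{G_i^a}\quad\text{if }Y=\R,\qquad\qquad
 (\varphi_i^a)'=\frac{\mathbf 1_{G_i^a}}{|G_i^a|}\quad\text{if }Y=\R/\Z.
\]
Let $\Phi_i=\varphi_i^1\times\varphi_i^2\times\varphi_i^3:X\to X$, and put $V_i=\Phi_i\circ U_i$. Since $|Y\setminus G_i^a|\to0$, the maps $\Phi_i$ converge uniformly to the identity. Their differentials are uniformly bounded and converge to the identity matrix in measure on compact sets. Consequently
\[
 \int_X|\nabla(F\circ\Phi_i)|^p\,dV_h\to\int_X|\nabla F|^p\,dV_h.
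\]
The integrands here are uniformly bounded and $\Vol_h(Z_i)\to0$. By a change of variables, the integral in \eqref{e:test} taken over $M_i\setminus B_i$ therefore has the asserted limit.

It remains to treat $B_i$. Almost everywhere, the component $v_i^a=\varphi_i^a\circ u_i^a$ satisfies $|dv_i^a|\leq2|du_i^a|$, and $dv_i^a=0$ where $u_i^a\notin G_i^a$. For large $i$ we may take $q=p$ in \eqref{e:Lq}, which gives
\[
 \int_{B_i}|dv_i^a|^p\,dV_{g_i}\leq2^p\Big(\lambda^p\Vol(B_i)+2(2\lambda)^{p-3}\eta_i^2\Big)\to0.
\]
Since $\nabla F$ is bounded, $B_i$ contributes nothing to the limit.
\end{proof}

\subsection{Compactness}
In the other direction, functions of bounded energy on $M_i$ are uniformly close to functions of $U_i$, even on the bad set.

\begin{lem}\label{l:compact}
Let $f_i\in C^\infty(M_i)$ satisfy $\|\nabla f_i\|_{L^p}\leq1$. After passing to a subsequence and adding constants to the $f_i$, there is a continuous function $F\in W^{1,p}_{loc}(X)$ with $\|\nabla F\|_{L^p}\leq1$ such that
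\begin{equation}\label{e:uniform}
 \sup_{U_i^{-1}(K)}|f_i-F\circ U_i|\to0\qquad\text{for every compact }K\subset X.
\end{equation}
\end{lem}

\begin{proof}
For regular values $y$ of $U_i$, define
\[
 F_i(y)=\sum_{x\in U_i^{-1}(y)}\operatorname{sgn}(J_i(x))\,f_i(x).
\]
By the area formula, $F_i\in L^1_{loc}(X)$ and $\int_XF_i\,\alpha=\int_{M_i}f_i\,U_i^*\alpha$ for every compactly supported smooth $3$-form $\alpha$. Adding a constant to $f_i$ adds the same constant to $F_i$, because the degree is one. We normalize $F_i$ to have mean zero on a fixed ball. For a compactly supported smooth vector field $W$ on $X$, Stokes' theorem gives
\[
 \int_XF_i\Div W\,dV_h=-\int_{M_i}df_i\wedge U_i^*(\iota_WdV_h).
\]
On $M_i\setminus B_i$ we use H\"older's inequality and a change of variables. On $B_i$ we use
\[
 \int_{B_i}|df_i||dU_i|^2\,dV_{g_i}\leq\Vol(B_i)^{\frac13-\frac1p}\,\|dU_i\|_{L^3(B_i)}^2\to0.
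\]
With $p'=p/(p-1)$ and with errors that do not depend on $W$, we obtain
\begin{equation}\label{e:BV}
 \Big|\int_XF_i\Div W\,dV_h\Big|\leq(1+o(1))\|W\|_{L^{p'}}+o(1)\|W\|_{L^\infty}.
\end{equation}
Thus $F_i$ is bounded in $BV_{loc}$, and a subsequence converges in $L^1_{loc}$ to a function $F$. Passing to the limit in \eqref{e:BV} shows that $\|\nabla F\|_{L^p}\leq1$, so $F$ may be taken continuous. Outside $B_i$ we have $f_i=F_i\circ U_i$. Hence, for every compact $K'\subset X$ and every $\delta>0$,
\begin{equation}\label{e:measure}
 \Vol\Big(U_i^{-1}(K')\cap\big\{|f_i-F\circ U_i|>\delta/2\big\}\Big)\to0.
\end{equation}

We now improve this to uniform convergence. Fix $K$ and $\delta$. Let $\zeta\in C_c^\infty(X)$ satisfy $0\leq\zeta\leq1$ and equal $1$ on the $1$-neighborhood of $K$, and let $K'$ be the closed $1$-neighborhood of its support. Choose $H\in C_c^\infty(X)$ with $|H-F|\leq\delta$ on $K'$, and set
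\[
 w_i=(\zeta\circ V_i)\cdot\min\Big\{\big(|f_i-H\circ V_i|-2\delta\big)_+,\;1\Big\}.
\]
For large $i$ we have $\dist_h(V_i,U_i)\leq1$ and $|H\circ V_i-H\circ U_i|\leq\delta/2$. So $w_i$ is a compactly supported Lipschitz function, and $\{w_i>0\}$ is contained in the set in \eqref{e:measure}. Lemma \ref{l:test}, applied to $\zeta$ and to $H$, shows that $\|\nabla w_i\|_{L^p}$ is bounded. By Lemma \ref{l:morrey}, $\sup w_i\to0$. It follows that $|f_i-F\circ U_i|\leq4\delta$ on $U_i^{-1}(K)$ for large $i$. As $\delta$ is arbitrary, this proves \eqref{e:uniform}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
Since $d_{p,h}$ is continuous and $K$ is compact, it suffices to prove the following along any subsequence: if $U_i(x_i)\to x$ and $U_i(y_i)\to y$, then $d_{p,g_i}(x_i,y_i)\to d_{p,h}(x,y)$.

Let $F\in C_c^\infty(X)$ satisfy $\|\nabla F\|_{L^p}<1$. By Lemma \ref{l:test}, $F\circ V_i$ is a competitor in \eqref{e:dp} for large $i$. Therefore $\liminf d_{p,g_i}(x_i,y_i)\geq|F(x)-F(y)|$. Taking the supremum over $F$ gives $\liminf d_{p,g_i}(x_i,y_i)\geq d_{p,h}(x,y)$.

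Conversely, pass to a subsequence realizing the upper limit of $d_{p,g_i}(x_i,y_i)$. Choose smooth $f_i$ with $\|\nabla f_i\|_{L^p}\leq1$ and $|f_i(x_i)-f_i(y_i)|\geq d_{p,g_i}(x_i,y_i)-\frac1i$. By Lemma \ref{l:compact}, along a further subsequence
\[
 |f_i(x_i)-f_i(y_i)|\to|F(x)-F(y)|\leq d_{p,h}(x,y).\qedhere
\]
\end{proof}

\begin{cor}\label{c:criterion}
If $U_i$ is admissible, then $(M_i,g_i)$ converges to $(X,h)$ in the $d_p$ sense for every $p\in(3,\infty)$. When $X=\R^3$ the convergence is pointed, with any base points $x_i\in U_i^{-1}(0)$.
\end{cor}

\begin{proof}
The maps $U_i$ are onto, so for a torus this is Theorem \ref{t:criterion} with $K=X$. For $X=\R^3$ we must also check that each $d_p$-ball about $x_i$, say of radius $r$, is eventually contained in $U_i^{-1}(K)$ for a fixed compact $K$. Choose $F\in C_c^\infty(\R^3)$ with $\|\nabla F\|_{L^p}<1$ and $F(0)>r$, and let $K$ be the closed $1$-neighborhood of its support. For large $i$, the competitor $F\circ V_i$ exceeds $r$ at $x_i$ and vanishes outside $U_i^{-1}(K)$.
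\end{proof}

\section{Harmonic Maps on Manifolds of Small Mass}\label{s:mass}

We now verify the conditions of Definition \ref{d:admissible} in the asymptotically flat setting.

\begin{prop}\label{p:mass}
If $(M_i,g_i)\in\mathcal M(S)$ have masses $m_i\to0$, then the harmonic maps $U_i:M_i\to\R^3$ form an admissible sequence, and so do their translates.
\end{prop}

\begin{proof}
Condition (1) is Lemma \ref{l:small}, and condition (2) is Theorem \ref{t:BKKS}. For condition (3), drop the index $i$, write $N=N(dU)$, and let $0<\sigma\leq1$. Since $N\to0$ at infinity, $f=(\sqrt N-\sqrt\sigma)_+$ is Lipschitz with compact support. Where $N>\sigma$ we have $|dU|\leq N+\sqrt3\leq3N/\sigma$. By \eqref{e:triple} and \eqref{e:BKKS},
\[
 \int_M|\nabla f|^2dV_g\leq\int_{\{N>\sigma\}}\frac{|\nabla dU|^2}{4N}\,dV_g\leq\frac{3}{4\sigma}\int_M\frac{|\nabla dU|^2}{|dU|}\,dV_g\leq\frac{36\pi m}{\sigma}.
\]
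On the compact set $B=\{N\geq4\sigma\}$ we have $f\geq\frac12\sqrt N$ and $1+|dU|^3\leq28\sigma^{-3}N^3$. The Sobolev inequality now gives
\[
 \int_B\big(1+|dU|^3\big)dV_g\leq C\sigma^{-3}\|f\|_{L^6}^6\leq C(S)\,\sigma^{-6}m^3.
\]
Taking $\sigma_i=m_i^{1/4}+\frac1i$ proves \eqref{e:bad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mass}]
For the convergence statement, translate $U_i$ so that $U_i(x_i)=0$, and apply Proposition \ref{p:mass} and Corollary \ref{c:criterion}.

Suppose that \eqref{e:mass} fails for every choice of $C$. Then there are $(M_i,g_i)\in\mathcal M(S)$ and points $x_i,y_i$ which violate it with $C=i$. We have $m_i>0$, since otherwise $dU_i$ is parallel by \eqref{e:BKKS} and $U_i$ is an isometry onto $\R^3$. The class $\mathcal M(S)$ and the inequality \eqref{e:mass} are invariant under scaling. So we may assume that
\[
 \max\big\{|U_i(x_i)-U_i(y_i)|^\gamma,\;i\,m_i^\gamma\big\}=1,\qquad U_i(x_i)=0.
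\]
Then $m_i\to0$ and $|U_i(y_i)|\leq1$, while the left side of \eqref{e:mass} is at least $\min(\varepsilon,1)$. This contradicts Proposition \ref{p:mass} and Theorem \ref{t:criterion}.
\end{proof}

\section{Harmonic Maps to the Torus}\label{s:torus}

In the closed case the flat target is not given in advance. As in \cite{ABK,BC}, we build it from the $L^2$ inner products of harmonic $1$-forms.

Let $(M,g)\in\mathcal N(S)$, and put $\delta=\|R_g^-\|_{L^{3/2}}$. A map of degree one to $\R^3/\Z^3$ is homotopic to a map $U=(u^1,u^2,u^3)$ with harmonic components. For $\xi\in\R^3$ we write $\omega_\xi=\sum\xi_a\,du^a$. These forms are nonzero for $\xi\neq0$, because $\int_Mdu^1\wedge du^2\wedge du^3=1$.

\begin{lem}\label{l:forms}
Suppose that $S\sqrt\delta\leq1$. If $\omega=\omega_\xi$ satisfies $\|\omega\|_{L^2}=1$, then
\begin{equation}
 \int_M\frac{|\nabla\omega|^2}{|\omega|}\,dV_g\leq4\delta\qquad\text{and}\qquad\big\||\omega|-1\big\|_{L^3}\leq6S\sqrt\delta.
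\end{equation}
\end{lem}

\begin{proof}
For $\xi\in\Z^3\setminus\{0\}$, the form $\omega_\xi$ is the differential of a harmonic map to $\R/\Z$. The closed form $*\omega_\xi$ has nonzero integral over each component of a regular level set. Such a component is therefore nonseparating, and so it is not a sphere. Hence the right side of \eqref{e:Stern} is nonpositive, and
\begin{equation}\label{e:sternreal}
 \int_M\frac{|\nabla\omega_\xi|^2}{|\omega_\xi|}\,dV_g\leq\int_MR_g^-|\omega_\xi|\,dV_g\leq\delta\,\|\omega_\xi\|_{L^3}.
\end{equation}
By homogeneity and Fatou's lemma, \eqref{e:sternreal} holds for all $\xi\in\R^3$.

Let $f=\sqrt{|\omega|}$, so that $\|f\|_{L^4}=1$ and $\bar f\leq1$. By \eqref{e:sternreal}, $f\in W^{1,2}$ and
\[
 \|f-\bar f\|_{L^6}\leq S\|\nabla f\|_{L^2}\leq\tfrac12S\sqrt\delta\,\|f\|_{L^6}.
\]
Thus $\|f\|_{L^6}\leq2$, which with \eqref{e:sternreal} gives the first claim. It also gives $|1-\bar f|\leq\|f-\bar f\|_{L^4}\leq S\sqrt\delta$. Therefore $\|f-1\|_{L^6}\leq2S\sqrt\delta$, and
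\[
 \|f^2-1\|_{L^3}\leq\|f-1\|_{L^6}\|f+1\|_{L^6}\leq6S\sqrt\delta.\qedhere
\]
\end{proof}

\begin{prop}\label{p:torus}
Let $(M_i,g_i)\in\mathcal N(S)$ satisfy $\delta_i=\|R^-_{g_i}\|_{L^{3/2}}\to0$. After passing to a subsequence, there are a constant metric $h$ of unit volume on $\R^3/\Z^3$ and an admissible sequence of harmonic maps $U_i:M_i\to(\R^3/\Z^3,h)$.
\end{prop}

\begin{proof}
Let $U_i$ be as above. Choose a matrix $L_i$ with $\det L_i>0$ such that the three forms $\theta_i=L_i\,dU_i$ are orthonormal in $L^2$. Put $h_i=L_i^TL_i$. Then
\begin{equation}\label{e:hi}
 \int_{M_i}\det\theta_i\,dV_{g_i}=\det L_i>0,\qquad h_i^{-1}(\xi,\xi)=\|\omega_\xi\|_{L^2}^2.
\end{equation}

\emph{Step 1: the forms $\theta_i$ are nearly an oriented orthonormal coframe.} Apply Lemma \ref{l:forms} to $\theta_i^a$ and to $(\theta_i^a+\theta_i^b)/\sqrt2$ for $a\neq b$. It shows that the pointwise Gram matrix $\theta_i\theta_i^T$ converges to the identity in $L^{3/2}$. By considering singular values, $\dist(\theta,O(3))^2\leq C|\theta\theta^T-I|$. Hence $\dist(\theta_i,O(3))\to0$ in $L^3$. In particular the functions $|\theta_i|^3$ are uniformly integrable.

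Let $b_i=\min\{N(\theta_i),1\}$. Almost everywhere, $\nabla b_i=0$ unless $|\theta_i|\leq3$. By \eqref{e:triple} and Lemma \ref{l:forms},
\[
 \int_{M_i}|\nabla b_i|^2dV_{g_i}\leq3\int_{M_i}\frac{|\nabla\theta_i|^2}{|\theta_i|}\,dV_{g_i}\leq36\delta_i.
\]
So $b_i-\bar b_i\to0$ in $L^6$. The two components of $O(3)$ are at distance $2$ from each other, and therefore $\dist(b_i,\{0,1\})\to0$ in measure. It follows that every limit point of $\bar b_i$ is $0$ or $1$. If $\bar b_i\to1$ along a subsequence, then $\det\theta_i\to-1$ in measure, and hence in $L^1$. This contradicts \eqref{e:hi}. Thus $\bar b_i\to0$, and by uniform integrability
\begin{equation}\label{e:SO3}
 \|N(\theta_i)\|_{L^3}\to0,\qquad\|\det\theta_i-1\|_{L^1}\to0,\qquad\det h_i\to1.
\end{equation}

\emph{Step 2: the flat tori do not degenerate.} For $\xi\in\Z^3\setminus\{0\}$ let $w=\exp(2\pi\sqrt{-1}\,\xi\cdot U_i)$. By \eqref{e:degree}, $\int_{M_i}w\det\theta_i\,dV_{g_i}=0$. Hence $|\bar w|\leq\|\det\theta_i-1\|_{L^1}\leq\frac12$ for large $i$, independently of $\xi$. Applying the Sobolev inequality to the real and imaginary parts of $w$, we find
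\[
 \tfrac12\leq\|w-\bar w\|_{L^6}\leq4\pi S\,\|\omega_\xi\|_{L^2}.
\]
So the nonzero vectors of the lattices $(\Z^3,h_i^{-1})$ have length bounded away from zero, and the covolumes tend to $1$. We apply Mahler's compactness theorem \cite[Chapter V]{Cassels}. After composing each $U_i$ with an element of $SL_3(\Z)$ and passing to a subsequence, $h_i$ converges to a constant metric $h$ with $\det h=1$.

\emph{Step 3: admissibility.} Condition (1) of Definition \ref{d:admissible} is Lemma \ref{l:small}. The norms $\|du_i^a\|_{L^2}$ are now bounded by \eqref{e:hi}, so condition (2) follows from Lemma \ref{l:forms}. Since $h_i\to h$, \eqref{e:SO3} shows that $N_i=N(dU_i)$, computed with respect to $h$, tends to zero in $L^3$. Let $\sigma_i=\|N_i\|_{L^3}^{1/2}+\frac1i$ and $B_i=\{N_i\geq\sigma_i\}$. Then
\[
 \int_{B_i}\big(1+|dU_i|^3\big)dV_{g_i}\leq C\sigma_i^{-3}\|N_i\|_{L^3}^3\to0,
\]
which gives condition (3).
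\end{proof}

\begin{proof}[Proofs of Theorem \ref{t:torus} and Corollary \ref{c:torus}]
The corollary follows from Proposition \ref{p:torus} and Corollary \ref{c:criterion}. If the theorem failed for some $S,p,\varepsilon$, there would be a sequence of counterexamples with $\delta_i\to0$. Proposition \ref{p:torus} and Theorem \ref{t:criterion}, with $K=X$, show that a subsequence eventually satisfies the conclusion. This is a contradiction.
\end{proof}

\section{Counterexamples in Higher Dimensions}\label{s:counter}

In this section $n\geq4$ and $k=n-2$. We modify a flat metric near a circle. The form of the metric is that of Lee-Naber-Neumayer \cite{LNN}: the positive curvature of a cone in the normal directions pays for shrinking the circle. We use a narrow cone, which allows the length of the circle to decay linearly in the distance to the axis. Constants $c,C$ may depend on $n$ and $p$, but not on the small parameter $r$ introduced below.

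\subsection{The Tube Metric}
Let $T=\{x\in\R^{k+1}:|x|<\frac12\}\times\R/\ell\Z$, where $\ell$ is $1$ or $2\pi$. Write $\rho=|x|$, and let $z$ be the coordinate on the circle. For small $r>0$ put $\rho_1=e^{-1/r}$. We consider
\begin{equation}
 g_r=g_B+f(\rho)^2dz^2,\qquad g_B=\frac{d\rho^2}{1-b(\rho)}+\rho^2g_{S^k},
\end{equation}
whose scalar curvature is
\begin{equation}\label{e:scal}
 R_{g_r}=k\rho^{-k}\big(\rho^{k-1}b\big)'-2\frac{\Delta_Bf}{f}.
\end{equation}

To define $f$, choose a smooth function $0\leq a(\rho)\leq1$ which equals $1$ on $[4\rho_1,r/2]$, vanishes outside $[2\rho_1,r]$, and satisfies $|\rho a'|\leq10$. Let $\rho f'/f=a$, with $f=1$ for $\rho\geq r$. Then $f$ is nondecreasing, $f(2\rho)\leq2f(\rho)$, and
\begin{equation}\label{e:f}
 \frac{\max(\rho,2\rho_1)}{r}\leq f(\rho)\leq\frac{2\max(\rho,4\rho_1)}{r}\qquad\text{for }\rho\leq r.
\end{equation}

To define $b$, fix $\kappa\in(0,1)$, depending only on $n$, with $k(k-1)(1-\kappa)\geq2\kappa(k+10)$. This is possible because $k\geq2$. Fix smooth functions $\tau,\beta,\chi$ on $[0,\infty)$ as follows. The function $\tau(s)\leq s$ is nondecreasing, equals $s$ for $s\leq1$, and is constant for $s\geq2$. The function $\beta$ is nondecreasing, equals $0$ on $[0,1]$, and equals $1$ on $[2,\infty)$. The function $0\leq\chi\leq1$ equals $1$ on $[0,\frac18]$ and $0$ on $[\frac14,\infty)$. Set
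\[
 b(\rho)=(1-\kappa)\,\beta(\rho/\rho_1)\Big(\frac{\tau(\rho/r)}{\rho/r}\Big)^{k-1}\chi(\rho).
\]

The metric $g_r$ is smooth, and it equals $dx^2+dz^2$ for $\rho\geq\frac14$. Since $0\leq b\leq1-\kappa$, it is uniformly bi-Lipschitz to $\hat g_r=dx^2+f^2dz^2$. As $r\to0$ it converges to $dx^2+dz^2$ locally uniformly away from the axis.

On $[2\rho_1,r]$ we have $b=1-\kappa$, and so
\[
 \frac{\Delta_Bf}{f}=\frac{\kappa}{\rho^2}\big(\rho a'+a^2+(k-1)a\big)\leq\frac{\kappa(k+10)}{\rho^2}.
\]
Thus $R_{g_r}\geq0$ there, by \eqref{e:scal} and the choice of $\kappa$. Elsewhere $f$ is locally constant. The function $\rho^{k-1}b$ is nondecreasing on $[0,\frac18]$, and its derivative is $O(r^{k-1})$ on $[\frac18,\frac14]$. Therefore
\begin{equation}\label{e:Rlower}
 R_{g_r}\geq-Cr^{k-1}\qquad\text{on }T.
\end{equation}

\subsection{The Isoperimetric Inequality and the $d_p$ Distance}
Let $M$ be a fixed flat torus or $\R^n$, containing a copy of $T$ as a tubular neighborhood of a circle. In the next two lemmas, $g$ is any family of metrics on $M$ which is uniformly bi-Lipschitz to $\hat g_r$ on $T$ and to the flat metric on $M'=M\setminus\{\rho<\frac18\}$.

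\begin{lem}\label{l:iso}
The metrics $g$ satisfy \eqref{e:iso} with a constant independent of $r$.
\end{lem}

\begin{proof}
First let $u\in C_c^\infty(T)$. The norm $\|\nabla u\|_{L^1(g)}$ is comparable to
\[
 D=\int_T\big(f|\nabla_xu|+|\partial_zu|\big)\,dx\,dz.
\]
Integrate along the half-line in the $x_j$ direction on which $|x|$ increases. Since $f$ is nondecreasing, this gives the first of the two inequalities
\[
 f|u|\leq\int f|\partial_ju|\,dx_j\quad(1\leq j\leq n-1),\qquad\quad|u|\leq\int\big(|\partial_zu|+|u|\big)\,dz.
\]
We multiply these $n$ inequalities, take the $(n-1)$-st root, and apply the Loomis-Whitney inequality, as in Gagliardo's proof of the Sobolev inequality. The result is
\[
 \Big(\int_T|u|^{\frac n{n-1}}f\,dx\,dz\Big)^{\frac{n-1}n}\leq D+\int_T|u|\,dx\,dz.
\]
Integration by parts against the vector field $x$ gives $\int|u|\,dx\leq\int\rho|\nabla_xu|\,dx$, and $\rho\leq f$ by \eqref{e:f}. So the last term is at most $D$. Thus $\|u\|_{L^{n/(n-1)}(g)}\leq C\|\nabla u\|_{L^1(g)}$.

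Now let $u\in C_c^\infty(M)$. On the fixed smooth connected domain $M'$ we have $\|u-u_0\|_{L^{n/(n-1)}(M')}\leq C\|\nabla u\|_{L^1(M')}$. Here $u_0$ is the mean of $u$ over $M'$ for a torus, and $u_0=0$ for $\R^n$. Apply the previous paragraph to $\chi(\rho)(u-u_0)$. The gradient of $\chi$ is supported in a compact part of $M'$, so the resulting error term is bounded by $C\|\nabla u\|_{L^1}$. This proves \eqref{e:L1}, and hence \eqref{e:iso}.
\end{proof}

\begin{lem}\label{l:ball}
Let $p\in(n,\infty)$, and let $\mathcal B_r(t)$ be the ball of radius $t$ for $d_{p,g}$ about a point of the axis $\{\rho=0\}$. For all small $t>0$,
\begin{equation}\label{e:ball}
 \liminf_{r\to0}\Vol_g\big(\mathcal B_r(t)\big)\geq c\,t^{\frac{(n-1)p}{p-n}}.
\end{equation}
\end{lem}

\begin{proof}
Put $\gamma=1-n/p$, and suppose that $\|\nabla u\|_{L^p(g)}\leq1$. For $4\rho_1\leq s\leq\frac14$ consider the box
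\[
 \{s/2\leq\rho\leq s,\;|z-z_0|\leq s/f(s)\}.
\]
When $s\leq8\rho_1$, also consider the solid box obtained by allowing $0\leq\rho\leq s$. On each of these sets $f$ is comparable to $f(s)$, and $s/f(s)\leq\frac14$. Hence each is uniformly bi-Lipschitz to one of two fixed connected Lipschitz domains in $\R^n$, scaled by $s$. By the Euclidean Morrey inequality, the oscillation of $u$ on the box is at most $Cs^\gamma$. Summing over dyadic values of $s$, we obtain
\[
 d_p\big((x,z),(0,z)\big)\leq C\max(|x|,\rho_1)^\gamma\qquad\text{for }|x|\leq\tfrac14.
\]
By \eqref{e:f}, the solid boxes with $s=4\rho_1$ have length at least $r$ in the $z$ coordinate. So $C/r$ of them cover the axis, whose $d_p$-diameter is therefore at most $Cr^{-1}e^{-\gamma/r}$. This tends to zero. For small $r$, the ball $\mathcal B_r(t)$ thus contains the whole tube $\{\rho\leq c\,t^{1/\gamma}\}$. The lower limit of the volume of this tube is at least $c\,t^{(n-1)/\gamma}$.
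\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
In $\R^n$, or in any flat $n$-torus, testing \eqref{e:dp} with a truncated distance function shows that $d_p(x,y)\geq c|x-y|^{1-n/p}$ for nearby points. So $d_p$-balls of small radius $t$ have volume at most $Ct^{np/(p-n)}$. For small $t$ this is much less than the right side of \eqref{e:ball}. Consequently a family of metrics to which Lemma \ref{l:ball} applies, with base points on the axis, has no subsequence converging to such a space in the $d_p$ sense. Lemma \ref{l:iso} gives the isoperimetric inequality. It remains to produce families with the right curvature.

(1) Take $\ell=1$, and use $g_r$ on $T\subset\R^n/\Z^n$ and the flat metric elsewhere. The volume tends to $1$, and $\sup R^-\to0$ by \eqref{e:Rlower}. Rescaling to unit volume gives the required metrics.

(2) Take $\ell=2\pi$. Near a unit circle, the Euclidean metric of $\R^n$ is $dx^2+(1+x_1)^2dz^2$ on $T$. Replace it there by
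\[
 g_r'=g_B+f^2(1+x_1)^2dz^2.
\]
Then
\[
 R_{g_r'}=R_{g_r}-\frac{4\langle\nabla\log f,\nabla x_1\rangle+2\Delta_Bx_1}{1+x_1},\qquad
 \Delta_Bx_1=-\Big(\frac{b'}2+\frac{kb}\rho\Big)\frac{x_1}\rho.
\]
Each of $|f'/f|$, $|b'|$ and $b/\rho$ is at most $C\rho^{-1}\min(1,r/\rho)$. With \eqref{e:Rlower}, this gives $R^-_{g_r'}\leq Cr^{1/4}\rho^{-5/4}$. Let $q=\frac n2+\frac14$. Since $\frac54q<n-1$ for $n\geq4$, we conclude that $\|R^-_{g_r'}\|_{L^q}\to0$.

We finish with the conformal correction of Schoen-Yau \cite{SYmass}. Choose smooth functions $\psi_r\geq R^-_{g_r'}$, compactly supported in $T$, with $\|\psi_r\|_{L^q}\to0$. By Lemma \ref{l:iso} the metrics $g_r'$ satisfy a uniform Sobolev inequality. Since $q>n/2$, Stampacchia's estimate \cite{Stampacchia} shows that their Green operators are uniformly bounded from $L^q(T)$ to $L^\infty(\R^n)$. For small $r$, a Neumann series therefore solves
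\[
 -\frac{4(n-1)}{n-2}\Delta_{g_r'}\phi_r=\psi_r\phi_r,\qquad\phi_r\to1\text{ at infinity},
\]
with $\phi_r\geq1$ and $\|\phi_r-1\|_{L^\infty}\to0$. The metric $\phi_r^{4/(n-2)}g_r'$ is asymptotically flat, with scalar curvature $\phi_r^{-4/(n-2)}(R_{g_r'}+\psi_r)\geq0$. Its mass is a dimensional constant times $\int\psi_r\phi_r\,dV_{g_r'}$, which tends to zero. It is uniformly bi-Lipschitz to $g_r'$, so Lemmas \ref{l:iso} and \ref{l:ball} apply to it.
\end{proof}

\end{document}
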